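\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newenvironment{pf}{\par\begin{trivlist}\item[]{\bf Proof.}\ }{\hfill$\square$\end{trivlist}\par}
\newenvironment{apf}[1]{\par\begin{trivlist}\item[]{\bf Proof of #1.}\ }{\hfill$\square$\end{trivlist}\par}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Cut}{Cut}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\eps}{\varepsilon}

\title{\large\bf A short proof of the Laplacian comparison theorem for $m\leq1$ and its applications to diffusion processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

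\begin{abstract}
Let $L=\Delta-\langle\nabla\phi,\nabla\cdot\rangle$ be the Witten Laplacian on a complete Riemannian manifold, where $\phi\in C^2(M)$. Kuwae and Li proved a Laplacian comparison theorem for $L$ under a variable lower bound on the $m$-Bakry-\'Emery Ricci curvature with $m\leq1$. We obtain their theorem by inserting one explicit function into the ordinary, unweighted second variation formula. The proof uses no Bochner formula, no Riccati inequality and no asymptotics at the pole, and it improves the bound by the term $(1-m)/r$. We also give short proofs of the weighted Myers theorem and of the criteria of Kuwae and Li for stochastic completeness and the Feller property.
\end{abstract}

\section{Introduction}

The Laplacian comparison theorem converts a lower bound on the Ricci curvature into an upper bound on the Laplacian of the distance function. In geometry it leads to the theorems of Myers and Bishop-Gromov. In probability it bounds the radial drift of Brownian motion, and so gives criteria for stochastic completeness and the Feller property, such as that of Hsu~\cite{Hsu}.

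For the operator $L=\Delta-\langle\nabla\phi,\nabla\cdot\rangle$ on an $n$-dimensional manifold, the Ricci curvature is replaced by
\[
\Ric_{m,n}(L)=\Ric+\nabla^2\phi+\frac{\nabla\phi\otimes\nabla\phi}{n-m}.
\]
The comparison theory for $m>n$ was developed by Qian~\cite{Qian} and X.-D.~Li~\cite{Li}, among others. For $m=1$, Wylie and Yeroshkin~\cite{WY} found that a comparison theorem still holds if the model is evaluated at a re-parametrized distance. Kuwae and Li~\cite[Theorem~2.4]{KL} extended it to all $m\leq1$ and to variable lower bounds. Their theorem is the subject of this paper. It was later generalized to non-gradient drifts by Kuwae and Shukuri~\cite{KSh}, and to curvature bounds with $\eps$-range by Lu, Minguzzi and Ohta~\cite{LMO} and Kuwae and Sakurai~\cite{KSa}.

The shortest earlier proofs known to us are those in \cite[Section~4]{WY} and \cite[Section~2]{KSa}. They apply the weighted Bochner formula and the Cauchy-Schwarz inequality to the distance function $r_p$, and complete a square to get a Riccati inequality for a rescaling of $Lr_p$. They then pass to the new parameter, complete a second square to find a monotone quantity, and evaluate the limit of that quantity at $p$. The proof in \cite{KL} follows the same plan and refers to \cite{WY} for the comparison step. The proof in \cite{LMO} derives a weighted Bishop inequality from the matrix Riccati equation and applies a Sturm comparison, again with an analysis at $p$.

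In this paper we show that no weighted differential inequality is needed. Along a minimal geodesic put
\[
f=e^{\frac{\phi}{n-m}}\,\s_\kappa(s_p),
\]
where $\s_\kappa$ is the model Jacobi field and $s_p$ is the re-parametrized distance. Wherever $f>0$, the hypothesis and the conclusion of the theorem of Kuwae and Li are, respectively, exactly
\begin{equation}\label{eq:idea}
\Ric(\nabla r_p,\nabla r_p)\geq-(n-m)\frac{f''}{f}
\qquad\text{and}\qquad
\Delta r_p\leq(n-m)\frac{f'}{f}.
\end{equation}
The weight has disappeared. Since $n-m\geq n-1$, the first inequality gives the second by integrating $(ff')'$ in the second variation formula. Thus the proof consists of differentiating $f$ twice and integrating once. It is given in full in Section~\ref{sec:main}, including the classical inequality that it uses.

The ingredients have the following origins. The passage from $\s_\kappa$ to $f$ is Liouville's transformation of a second order equation (see \cite[Chapter~6]{Olver}). The implication in \eqref{eq:idea} for $m=1$ is the classical comparison with a rotationally symmetric model (see Greene and Wu~\cite{GW}). For $m=1$ the function $f$ is known, up to a constant, as the length of the Jacobi fields in the case of equality \cite{WY,KSa}. Second variation arguments for weighted sectional curvature, including variation fields multiplied by an exponential of the potential, are due to Wylie~\cite[Section~5]{Wylie} and were developed by Kennard, Wylie and Yeroshkin~\cite{KWY}. There the index form is rewritten in terms of the weighted curvature, by integrating by parts and completing a square. A test function proof for $m>n$, which also integrates the Hessian of the weight by parts, is recorded in \cite[Appendix~B]{Lynch}. Our contribution is the reduction \eqref{eq:idea}, which lets the index form be used as it stands.

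Sections~\ref{sec:geom}--\ref{sec:Feller} treat the applications and play no part in the proof of the comparison theorem. We do not discuss the general $\eps$-range. Results of \cite{KL} are numbered as in the arXiv version whose Section~2 contains Theorems~2.4, 2.5, 2.7, 2.10 and 2.11.

\section{Main result}

Let $(M,g)$ be a connected, complete, smooth Riemannian manifold of dimension $n$ without boundary. Let $\phi\in C^2(M)$ and $\mu=e^{-\phi}\mathrm{vol}_g$. Fix $m\leq1$ and write
\[
N:=n-m.
\]
We assume $N>0$. This excludes only $m=n=1$, where $\phi$ is constant by convention and $Lr_p=0$. For $p,x\in M$, set $r_p(x):=d(p,x)$ and
\[
s_p(x):=\inf_\gamma\int_0^{r_p(x)}e^{-2\phi(\gamma_t)/N}\,\d t,
\]
where $\gamma$ runs over the unit speed minimal geodesics from $p$ to $x$. If $x$ is not in the cut locus $\Cut(p)$, there is only one such geodesic.

\subsection{Laplacian comparison}

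For a continuous function $\kappa:[0,+\infty[\,\to\R$, let $\s_\kappa$ solve
\[
\s_\kappa''+\kappa\,\s_\kappa=0,\qquad \s_\kappa(0)=0,\quad \s_\kappa'(0)=1.
\]
Let $\delta_\kappa\in\,]0,+\infty]$ be its first positive zero, and put $\cot_\kappa:=\s_\kappa'/\s_\kappa$ on $]0,\delta_\kappa[$.

\begin{thm}[Laplacian Comparison Theorem]\label{thm:main}
Let $p\in M$ and $R\in\,]0,+\infty]$. Assume that
\begin{equation}\label{eq:hyp}
\Ric_{m,n}(L)_x(\nabla r_p,\nabla r_p)\geq N\kappa(s_p(x))\,e^{-4\phi(x)/N}
\end{equation}
for every $x\notin\Cut(p)\cup\{p\}$ with $r_p(x)<R$. Then every such $x$ satisfies $s_p(x)<\delta_\kappa$ and
\begin{equation}\label{eq:main}
Lr_p(x)\leq Ne^{-2\phi(x)/N}\cot_\kappa(s_p(x))-\frac{1-m}{r_p(x)}.
\end{equation}
\end{thm}

\begin{remark}
{\rm Dropping the last term of \eqref{eq:main} gives \cite[Theorem~2.4]{KL}. To our knowledge this term has not been recorded before. With it, the bound has the correct singularity $(n-1)/r_p$ at $p$, and it is an equality for every $m\leq1$ when $M=\R^n$, $\phi=0$ and $\kappa=0$.}
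\end{remark}

\subsection{Geometric consequences}

Following \cite{KL}, we call $M$ \emph{$(\phi,m)$-complete at $p$} if
\[
\limsup_{r\to\infty}\ \inf_\gamma\int_0^re^{-2\phi(\gamma_t)/N}\,\d t=+\infty,
\]
where $\gamma$ runs over the unit speed geodesics issuing from $p$. The next statement is \cite[Theorem~2.5]{KL}.

\begin{thm}[Weighted Myers Theorem]\label{thm:Myers}
Assume the hypothesis of Theorem~\ref{thm:main} with $R=+\infty$, and let $\delta_\kappa<\infty$. Then $s_p\leq\delta_\kappa$ on $M$. If $M$ is also $(\phi,m)$-complete at $p$, then it is compact.
\end{thm}

Write $\d\mu=J_\phi(r,\theta)\,\d r\,\d\theta$ in geodesic polar coordinates around $p$, and let $\mathrm{cut}(\theta)$ be the cut distance in the direction $\theta$.

\begin{thm}[Volume Element Comparison]\label{thm:vol}
Under the hypothesis of Theorem~\ref{thm:main}, the function
\[
r\longmapsto\frac{r^{1-m}J_\phi(r,\theta)}{\s_\kappa(s_p(r,\theta))^N}
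\]
is non-increasing on $]0,R\wedge\mathrm{cut}(\theta)[$ and tends to $e^{\phi(p)}$ as $r\downarrow0$.
\end{thm}

This sharpens \cite[Lemma~5.1]{KL} by the factor $r^{1-m}$. The estimates for annuli in \cite[Theorem~2.7]{KL} are derived there by integrating that lemma, and we do not revisit this step.

\subsection{Probabilistic consequences}

Fix $p\in M$. Let $\underline\phi(r)$ and $\overline\phi(r)$ be the minimum and the maximum of $\phi$ on $\{r_p\leq r\}$. Let ${\sf K}$ be a non-negative, continuous, non-decreasing function on $[0,+\infty[$, and define
\[
b(r):=e^{-2\underline\phi(r)/N}\sqrt{1+{\sf K}\bigl(e^{-2\underline\phi(r)/N}r\bigr)},
\qquad
a(r):=e^{2\overline\phi(r)/N}\,b(r).
\]
Both functions are positive, continuous and non-decreasing, and $a\geq1$. We consider the condition
\begin{equation}\label{eq:K}
\Ric_{m,n}(L)\geq-{\sf K}(s_p)\,e^{-4\phi/N}g\quad\text{on }M.
\end{equation}
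Let $(X_t,\P_x)$ be the minimal $L$-diffusion and $P_t$ its semigroup.

\begin{thm}[Conservativeness]\label{thm:cons}
If \eqref{eq:K} holds and $\int_1^\infty\d r/b(r)=+\infty$, then $P_t1=1$ for all $t>0$. If moreover ${\sf K}\equiv0$, $n\leq2$ and $\phi$ is bounded below, then the diffusion is recurrent.
\end{thm}

\begin{thm}[Feller Property]\label{thm:Feller}
If \eqref{eq:K} holds and $\int_1^\infty\d r/a(r)=+\infty$, then $P_t$ has the Feller property, that is, it is a strongly continuous semigroup on $C_0(M)$.
\end{thm}

\begin{remark}
{\rm These statements contain \cite[Theorems~2.10 and 2.11]{KL}. For ${\sf K}\equiv0$ the integrals are the ones used there. For ${\sf K}\not\equiv0$ the integrals in \cite{KL} have ${\sf K}$ in place of $1+{\sf K}$. This does not affect divergence at infinity, because ${\sf K}$ is eventually bounded below by a positive constant. Recurrence is stated in \cite{KL} under $n\leq m+1$, which implies $n\leq2$.}
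\end{remark}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Fix $x\notin\Cut(p)\cup\{p\}$ with $\ell:=r_p(x)<R$, and let $\gamma:[0,\ell]\to M$ be the unit speed minimal geodesic from $p$ to $x$. For $0<t\leq\ell$, the point $\gamma_t$ is not in $\Cut(p)$, so $r_p$ is smooth near it and $\nabla r_p(\gamma_t)=\dot\gamma_t$. We first recall the classical index inequality, which involves neither $\phi$ nor a curvature assumption.

\begin{lem}\label{lem:index}
If $f\in C^2([0,\ell])$ and $f(0)=0$, then for $0<t\leq\ell$
\[
f(t)^2\,\Delta r_p(\gamma_t)\leq\int_0^t\bigl\{(n-1)f'^2-\Ric(\dot\gamma,\dot\gamma)f^2\bigr\}\,\d u.
\]
\end{lem}

\begin{pf}
Let $E$ be a parallel unit field normal to $\gamma$. The curve $c_\eps(u)=\exp_{\gamma_u}(\eps f(u)E_u)$, $0\leq u\leq t$, starts at $p$. Hence $r_p(c_\eps(t))\leq\mathrm{Length}(c_\eps)$, with equality at $\eps=0$. Compare the second derivatives at $\eps=0$. Since the curves $\eps\mapsto c_\eps(u)$ are geodesics, the second variation formula gives
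\[
f(t)^2\,\nabla^2r_p(E_t,E_t)\leq\int_0^t\bigl\{f'^2-\sec(E,\dot\gamma)f^2\bigr\}\,\d u.
\]
Sum over an orthonormal frame of $n-1$ such fields, and use $\nabla^2r_p(\dot\gamma,\dot\gamma)=0$.
\end{pf}

\begin{apf}{Theorem~\ref{thm:main}}
Put
\[
w(t):=e^{\phi(\gamma_t)/N},\qquad s(t):=s_p(\gamma_t)=\int_0^tw^{-2}\,\d u,\qquad f:=w\,\s_\kappa(s).
\]
Then $f\in C^2([0,\ell])$, $f(0)=0$, and
\begin{equation}\label{eq:f}
f'=w'\s_\kappa(s)+\frac{\s_\kappa'(s)}{w},\qquad
f''=\Bigl(\frac{w''}{w}-\frac{\kappa(s)}{w^4}\Bigr)f,
\end{equation}
since the two terms containing $w'$ cancel in $f''$. By definition,
$\Ric_{m,n}(L)(\dot\gamma,\dot\gamma)=\Ric(\dot\gamma,\dot\gamma)+Nw''/w$.
So \eqref{eq:hyp} gives $-\Ric(\dot\gamma,\dot\gamma)f^2\leq Nff''$, and Lemma~\ref{lem:index} yields
\[
f(t)^2\Delta r_p(\gamma_t)\leq\int_0^t\bigl\{(n-1)f'^2+Nff''\bigr\}\,\d u
=Nf(t)f'(t)-(1-m)\int_0^tf'^2\,\d u.
\]
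Since $m\leq1$ and $\int_0^tf'^2\,\d u\geq f(t)^2/t$, we obtain, wherever $f(t)>0$,
\begin{equation}\label{eq:log}
\Delta r_p(\gamma_t)+\frac{1-m}{t}\leq N(\log f)'(t).
\end{equation}
Now $f>0$ for small $t>0$, and the left side of \eqref{eq:log} is continuous on $]0,\ell]$. Hence $\log f$ cannot tend to $-\infty$ at a point of $]0,\ell]$. Thus $f>0$ on $]0,\ell]$, which means that $s_p(x)<\delta_\kappa$. Finally,
\[
N(\log f)'=\langle\nabla\phi,\nabla r_p\rangle+Nw^{-2}\cot_\kappa(s),
\]
so \eqref{eq:log} at $t=\ell$ is \eqref{eq:main}.
\end{apf}

\begin{remark}
{\rm Only the restriction of $\phi$ to $\gamma$ was used. For a $C^1$ vector field $V$, replace $\phi(\gamma_t)$ by a primitive of $\langle V,\dot\gamma_t\rangle$. The same lines then prove the comparison theorem of \cite{KSh} for $\Delta-\langle V,\nabla\cdot\rangle$.}
\end{remark}

\section{Proofs of Theorems~\ref{thm:Myers} and \ref{thm:vol}}\label{sec:geom}

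\begin{apf}{Theorem~\ref{thm:Myers}}
The interior points of a minimal geodesic $\gamma:[0,\ell]\to M$ from $p$ are not cut points. So $\int_0^te^{-2\phi(\gamma_u)/N}\d u<\delta_\kappa$ for $t<\ell$, by Theorem~\ref{thm:main}. Letting $t\uparrow\ell$ gives $s_p(\gamma_\ell)\leq\delta_\kappa$. If $M$ is not compact, there is a ray from $p$. Along it the integral is less than $\delta_\kappa$ for every $t$, so $M$ is not $(\phi,m)$-complete at $p$.
\end{apf}

\begin{apf}{Theorem~\ref{thm:vol}}
We have $\partial_r\log J_\phi=Lr_p$ and $\partial_rs_p=e^{-2\phi/N}$. So \eqref{eq:main} says that the logarithmic derivative of the given function is non-positive. As $r\downarrow0$, we have $J_\phi\sim e^{-\phi(p)}r^{n-1}$ and $\s_\kappa(s_p)^N\sim e^{-2\phi(p)}r^N$, which gives the limit.
\end{apf}

\section{Proof of Theorem~\ref{thm:cons}}\label{sec:cons}

We use Kendall's It\^o formula for the radial process (\cite{Kendall}; see \cite[Remark~4.1]{Li} for the operator $L$) in the following form. Let $q\in M$ and $F=\psi(r_q)$, where $\psi\in C^2([0,+\infty[)$, $\psi'\geq0$ and $\psi'(0)=0$. Put $LF:=0$ on $\Cut(q)\cup\{q\}$. Then, up to the lifetime of $X$,
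\begin{equation}\label{eq:Ito}
F(X_t)-\int_0^tLF(X_u)\,\d u\quad\text{is a local supermartingale.}
\end{equation}
The next estimate serves for both probabilistic theorems.

\begin{lem}\label{lem:drift}
Assume \eqref{eq:K}. For $q\in M$ and $y\notin\Cut(q)\cup\{q\}$,
\[
Lr_q(y)\leq b\bigl(r_p(q)+r_q(y)\bigr)\Bigl(\frac{N}{s_q(y)}+\sqrt N\Bigr).
\]
\end{lem}

\begin{pf}
Let $\rho>r_p(q)+r_q(y)$, and define $k\geq0$ by $Nk^2={\sf K}(e^{-2\underline\phi(\rho)/N}\rho)$. On $B_\rho(p)$ we have $s_p\leq e^{-2\underline\phi(\rho)/N}\rho$. Hence Theorem~\ref{thm:main} applies at the base point $q$, with $\kappa\equiv-k^2$ and $R=\rho-r_p(q)$. Since $\cot_{-k^2}(s)\leq1/s+k$, it gives
\[
Lr_q(y)\leq e^{-2\underline\phi(\rho)/N}\Bigl(\frac N{s_q(y)}+Nk\Bigr)
\leq b(\rho)\Bigl(\frac{N}{s_q(y)}+\sqrt N\Bigr).
\]
Let $\rho\downarrow r_p(q)+r_q(y)$.
\end{pf}

\begin{apf}{Theorem~\ref{thm:cons}}
We use Khasminskii's Lyapunov function argument. Fix $\eps>0$ smaller than the injectivity radius at $p$. On $\{r_p\geq\eps\}$ we have $s_p\geq\eps e^{-2\overline\phi(\eps)/N}$. By Lemma~\ref{lem:drift} with $q=p$, there is a constant $C>0$ such that $Lr_p\leq Cb(r_p)$ on $\{r_p\geq\eps\}\setminus\Cut(p)$.

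Choose a non-decreasing $\psi\in C^2([0,+\infty[)$ which vanishes near $0$ and satisfies
\[
\psi'(r)=\int_r^{r+1}\frac{\d u}{b(u)}\qquad\text{for }r\geq\eps.
\]
For $r\geq\eps$ we have $\psi''(r)\leq0$ and $1/b(r+1)\leq\psi'(r)\leq1/b(r)$. Hence $\psi(r)\to+\infty$, and $F=\psi(r_p)$ satisfies $LF\leq C$ on $\{r_p\geq\eps\}$. As $F$ is $C^2$ near $\{r_p\leq\eps\}$, we get $LF\leq A$ on $M$ for some constant $A>0$. Let $T_\rho$ be the exit time from $B_\rho(p)$, where $\rho>r_p(x)$. By \eqref{eq:Ito},
\[
\psi(\rho)\,\P_x(T_\rho\leq t)\leq F(x)+At.
\]
Letting $\rho\to\infty$ shows that the lifetime is almost surely infinite.

For the last assertion, Theorem~\ref{thm:vol} with $\kappa=0$ gives
\[
J_\phi(r,\theta)\leq e^{\phi(p)}r^{m-1}s_p(r,\theta)^N\leq e^{\phi(p)-2\inf\phi}\,r^{n-1}
\qquad(r<\mathrm{cut}(\theta)).
\]
If $n\leq2$, it follows that $\int_1^\infty r\,\d r/\mu(B_r(p))=+\infty$. This condition implies recurrence by \cite[Theorem~3]{Sturm}.
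\end{apf}

\section{Proof of Theorem~\ref{thm:Feller}}\label{sec:Feller}

Put $\sigma_j:=\inf\{t\geq0\mid r_p(X_t)\leq j\}$ for $j\in\mathbb N$. By Azencott's criterion~\cite{Azencott}, the Feller property holds if, for all $k\in\mathbb N$ and $t>0$,
\begin{equation}\label{eq:Az}
\P_x(\sigma_k\leq t)\to0\qquad\text{as }r_p(x)\to\infty.
\end{equation}
As in Hsu~\cite{Hsu} and in \cite{KL}, we estimate the time needed to cross successive shells of width one. We use Laplace transforms in place of their tail estimates, so that the bounds simply multiply.

\begin{apf}{Theorem~\ref{thm:Feller}}
Let $r_p(q)=j\in\mathbb N$. On $B_1(q)$ we have $s_q\geq e^{-2\overline\phi(j+1)/N}r_q$. By Lemma~\ref{lem:drift}, on $B_1(q)\setminus(\Cut(q)\cup\{q\})$,
\[
L(r_q^2)=2+2r_qLr_q\leq2+2Na(j+1)+2\sqrt N\,b(j+1)\leq Ca(j+1)=:A_j.
\]
The constant $C$ is independent of $q$ and $j$, because $a\geq1$ and $b\leq e^{-2\phi(p)/N}a$.

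Thus $F=A_j+r_q^2$ satisfies $LF\leq F$ on $B_1(q)$. By \eqref{eq:Ito}, the process $e^{-t}F(X_t)$, stopped at the exit time $\tau$ from $B_1(q)$, is a bounded supermartingale. Hence $(A_j+1)\E_q[e^{-\tau}]\leq A_j$. Since $\sigma_{j-1}\geq\tau$ under $\P_q$,
\[
\E_q[e^{-\sigma_{j-1}}]\leq(1+A_j^{-1})^{-1}\qquad\text{whenever }r_p(q)=j.
\]
For $r_p(x)\geq j>k$, the strong Markov property at $\sigma_j,\dots,\sigma_{k+1}$ now gives
\[
\P_x(\sigma_k\leq t)\leq e^t\,\E_x[e^{-\sigma_k}]\leq e^t\prod_{i=k+1}^j(1+A_i^{-1})^{-1}.
\]
The series $\sum_iA_i^{-1}$ diverges, because $a$ is non-decreasing and $\int_1^\infty\d r/a(r)=+\infty$. So the product tends to $0$ as $j\to\infty$, which proves \eqref{eq:Az}.
\end{apf}

\begin{thebibliography}{99}

\bibitem{Azencott}
R.~Azencott, \emph{Behavior of diffusion semi-groups at infinity}, Bull. Soc. Math. France {\bf 102} (1974), 193--240.

\bibitem{GW}
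R.~E.~Greene and H.~Wu, \emph{Function theory on manifolds which possess a pole}, Lecture Notes in Math. {\bf 699}, Springer, 1979.

\bibitem{Hsu}
P.~Hsu, \emph{Heat semigroup on a complete Riemannian manifold}, Ann. Probab. {\bf 17} (1989), 1248--1254.

\bibitem{Kendall}
W.~S.~Kendall, \emph{The radial part of Brownian motion on a manifold: a semimartingale property}, Ann. Probab. {\bf 15} (1987), 1491--1500.

\bibitem{KWY}
L.~Kennard, W.~Wylie and D.~Yeroshkin, \emph{The weighted connection and sectional curvature for manifolds with density}, arXiv:1707.05376.

\bibitem{KL}
K.~Kuwae and X.-D.~Li, \emph{New Laplacian comparison theorem and its applications to diffusion processes on Riemannian manifolds}, arXiv:2001.00444.

\bibitem{KSa}
K.~Kuwae and Y.~Sakurai, \emph{Rigidity phenomena on lower $N$-weighted Ricci curvature bounds with $\eps$-range for non-symmetric Laplacian}, arXiv:2009.12012.

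\bibitem{KSh}
K.~Kuwae and T.~Shukuri, \emph{Laplacian comparison theorem on Riemannian manifolds with modified $m$-Bakry-\'Emery Ricci lower bounds for $m\leq1$}, arXiv:2111.15508.

\bibitem{Li}
X.-D.~Li, \emph{Liouville theorems for symmetric diffusion operators on complete Riemannian manifolds}, J. Math. Pures Appl. {\bf 84} (2005), 1295--1361.

\bibitem{LMO}
Y.~Lu, E.~Minguzzi and S.~Ohta, \emph{Comparison theorems on weighted Finsler manifolds and spacetimes with $\epsilon$-range}, arXiv:2007.00219.

\bibitem{Lynch}
S.~Lynch, \emph{The Cheng--Yau gradient estimate for Jacobi fields}, arXiv:2611.12758.

\bibitem{Olver}
F.~W.~J.~Olver, \emph{Asymptotics and special functions}, Academic Press, 1974.

\bibitem{Qian}
Z.~Qian, \emph{Estimates for weighted volumes and applications}, Quart. J. Math. Oxford {\bf 48} (1997), 235--242.

\bibitem{Sturm}
K.-T.~Sturm, \emph{Analysis on local Dirichlet spaces. I. Recurrence, conservativeness and $L^p$-Liouville properties}, J. Reine Angew. Math. {\bf 456} (1994), 173--196.

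\bibitem{Wylie}
W.~Wylie, \emph{Sectional curvature for Riemannian manifolds with density}, arXiv:1311.0267.

\bibitem{WY}
W.~Wylie and D.~Yeroshkin, \emph{On the geometry of Riemannian manifolds with density}, arXiv:1602.08000.

\end{thebibliography}
\end{document}
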